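\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Kashaev's 4d-TQFT without Pachner moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Kashaev's state sum $M_\omega$, where $\omega$ is a root of unity of order $N$, is a 4d-TQFT. On a closed manifold $X$, a change of variables turns the state sum into a Gauss sum over $H^2(X;\Z/N\Z)$. Invariance for manifolds with boundary then follows by computing one norm. Neither Pachner moves nor symmetry relations for the weights are needed. The formula for closed manifolds also proves Kashaev's conjecture that $N^{3\chi(X)/2}M_\omega(X)$ ranges over a finite set as $\omega$ varies.
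\end{abstract}
\maketitle

\section{Introduction}
The usual way to show that a state sum is a topological quantum field theory (TQFT) \cite{At} is to follow it through reorderings of vertices and through Pachner moves \cite{Pa}. This is how Kashaev \cite{K1} treats his four-dimensional model $M_\omega$. His proof, the only one we know of, uses four symmetry relations for the weight of a 4-simplex (worked out in full in \cite{K2}), a reduction of reorderings to reversals of single edges, three Pachner relations, and Pachner's theorem. We use none of these. Instead we evaluate the sum on an arbitrary closed triangulation, by means of the cohomology of a surface and three applications of Stokes' formula. The answer visibly does not depend on the triangulation, and the case with boundary follows by positivity.

The answer is, up to normalization, the partition function of a 2-form gauge theory \cite{KT}. Such an outcome was expected: Williamson and Wang \cite{WW} conjectured that $M_\omega$ is a Crane--Yetter theory, and further evidence is given in \cite{CCC}. For a related model, Korepanov \cite{Ko1} proposed that an action of the same shape as the one below may coincide with the intersection form, and he has used colorings derived from simplicial cocycles \cite{Ko2}. We borrow lower and upper links from piecewise linear (PL) Morse theory \cite{BB}, the positivity argument from the study of manifold pairings \cite{FKNSWW}, and the use of cylinders as projectors from Turaev and Viro \cite{TV}.

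Let us recall the model. All manifolds are compact, oriented and PL, and are triangulated as Delta complexes \cite{Ha}. Thus the vertices of each simplex are ordered, compatibly with faces; this system of orders is the \emph{branching}. A pentachoron (4-simplex) $P$ has sign $\epsilon(P)=1$ if its order gives the orientation of the manifold, and $\epsilon(P)=-1$ otherwise. Fix a root of unity $\omega$ of order $N$, and let $e_k$, $\bar e_k$, $k\in\Z/N\Z$, be the standard bases of $\C^N$ and of its dual. A positive pentachoron carries the tensor
\[
Q=N^{-1/2}\sum_{k,l,m}\omega^{km}\,e_k\otimes\bar e_{k+l}\otimes e_l\otimes\bar e_{l+m}\otimes e_m,
\]
whose factors belong to the faces $\partial_0P,\dots,\partial_4P$. A negative one carries the tensor obtained by inverting $\omega$ and exchanging $e$ with $\bar e$. For a 4-manifold $X$, contract these tensors along the interior tetrahedra and divide by $N$ for each interior vertex. The result is a vector $M_\omega(X)$ in the space $M_\omega(\partial X)$, the tensor product of one copy of $\C^N$ for each positive boundary tetrahedron and one copy of $(\C^N)^*$ for each negative one.

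\begin{theorem}[Kashaev]\label{thm}
The state sum $M_\omega$ defines a 4d-TQFT. More precisely:
\begin{enumerate}
\item[(i)] If $X$ and $X'$ have the same triangulated boundary and are related by an orientation preserving homeomorphism fixing it, then $M_\omega(X)=M_\omega(X')$.
\item[(ii)] Disjoint union corresponds to tensor product, and gluing along boundary tetrahedra corresponds to contraction, with a factor $N^{-1}$ for each vertex that becomes interior.
\item[(iii)] With these factors absorbed, $M_\omega$ sends cylinders to projectors, and on their images it is a symmetric monoidal functor on the cobordism category of Delta complexes.
\item[(iv)] A change of the branching of $X$ transforms $M_\omega(X)$ by a linear isomorphism which depends only on the old and the new branching of $\partial X$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:closed} evaluates the sum on closed manifolds, and Section~\ref{sec:boundary} deduces the theorem. Section~\ref{sec:examples}, which is not part of the proof, gives examples and settles the conjecture of \cite{K1}.

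\section{Behavior on closed manifolds}\label{sec:closed}
All cochains and cohomology groups have coefficients in $\Z/N\Z$. Subscripts name faces by the positions of their vertices. For instance, $x_{0134}$ is the value of a 3-cochain $x$ on the face $\partial_2P$ of the pentachoron $P$ under consideration. For a 4-cochain $\phi$ we put $\int\phi=\sum_P\epsilon(P)\phi(P)$. In this section $X$ is closed, so that $\int\delta h=0$ for every 3-cochain $h$ (Stokes' formula).

\begin{proposition}\label{prop}
For every Delta triangulation of a closed oriented 4-manifold $X$,
\begin{equation}\label{eq:main}
M_\omega(X)=N^{-2\chi(X)}\,\frac{|H^0(X)|}{|H^1(X)|}\sum_{b\in H^2(X)}\omega^{-\int b\cup b}.
\end{equation}
\end{proposition}

Call a 3-cochain $x$ a \emph{state} if on every pentachoron
\begin{equation}\label{eq:state}
x_{0234}=x_{1234}+x_{0134},\qquad x_{0124}=x_{0134}+x_{0123}.
\end{equation}
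If $f_k$ is the number of $k$-simplices of $X$, the definition of the model reads
\begin{equation}\label{eq:sum}
M_\omega(X)=N^{-f_0-f_4/2}\sum_{\text{states }x}\omega^{\langle x,x\rangle},
\qquad \langle x,y\rangle=\int x_{0123}\,y_{1234}.
\end{equation}
We shall read \eqref{eq:state} as a cocycle condition on a surface, solve it, and substitute the solution into \eqref{eq:sum}.

\subsection{The surface}
Let $L$ be the disjoint union of the links of the vertices of $X$. It is a union of oriented 3-spheres, with one $(k-1)$-simplex for each corner of each $k$-simplex of $X$, $k\ge1$. We name this simplex by underlining the corner. The last corners $0\ul1$, $01\ul2,\dots$ form a subcomplex $L_-$, and the first corners $\ul01$, $\ul012,\dots$ form a disjoint subcomplex $L_+$. Every other simplex $0\dots\ul i\dots k$ is the join of its faces $0\dots\ul i$ in $L_-$ and $\ul i\dots k$ in $L_+$, and its midsection is the product of these two faces.

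The midsections form a closed surface $\Sigma$. It cuts $L$ into two 3-manifolds $W_\pm$, which deformation retract onto $L_\pm$ along the join lines. We orient $\Sigma$ as $\partial W_-$. The retractions restrict to maps $p_\pm\colon\Sigma\to L_\pm$, which project each cell onto its two factors. The cells of $\Sigma$ are:
\begin{itemize}
\item for each triangle of $X$, a vertex $0\ul12$;
\item for each tetrahedron, an edge $0\ul123$ from $0\ul12$ to $0\ul13$, and an edge $01\ul23$ from $0\ul23$ to $1\ul23$;
\item for each pentachoron, a triangle $0\ul1234$, a square $01\ul234$, and a triangle $012\ul34$.
\end{itemize}
Thus each of $C^0(\Sigma)$, $C^1(L_-)$, $C^1(L_+)$ is identified with $C^2(X)$. The cocycle conditions for $\alpha\in Z^1(L_-)$ and $\beta\in Z^1(L_+)$ say that, on each tetrahedron of $X$,
\begin{equation}\label{eq:ab}
\alpha_{123}-\alpha_{023}+\alpha_{013}=0,\qquad \beta_{023}-\beta_{013}+\beta_{012}=0.
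\end{equation}
Choose sets $R_\pm\subset Z^1(L_\pm)$ containing one cocycle from each cohomology class.

\begin{lemma}\label{lem:surface}
The cocycles $p_-^*\alpha-p_+^*\beta$ with $\alpha\in R_-$, $\beta\in R_+$ represent each class of $H^1(\Sigma)$ exactly once, and
\[
\sum_{\alpha\in R_-,\ \beta\in R_+}\omega^{\int\alpha_{012}\beta_{234}}=|H^1(\Sigma)|^{1/2}.
\]
\end{lemma}
\begin{proof}
As $H^1(L)=H^2(L)=0$, the Mayer--Vietoris sequence of $L=W_-\cup W_+$ shows that $p_-^*$ and $p_+^*$ identify $H^1(L_-)\oplus H^1(L_+)$ with $H^1(\Sigma)$. This is the first claim.

The cup product pairing on $H^1(\Sigma)$ is perfect. It vanishes on each of the two summands, since the classes of a summand extend over a 3-manifold bounded by $\Sigma$. Hence it pairs the summands perfectly with each other, and both have order $|H^1(\Sigma)|^{1/2}$. The class $p_-^*\alpha\cup p_+^*\beta$ is the pullback of the cross product $\alpha\times\beta$ under the cellular map $(p_-,p_+)$. It is therefore represented by the cochain equal to $\alpha_{012}\beta_{234}$ on each square and to zero on the triangles. The product orientation of the square in $P$ differs from the orientation of $\Sigma$ by $\epsilon(P)$ times a sign independent of $P$. So the pairing is $\pm\int\alpha_{012}\beta_{234}$, and the second claim is the orthogonality of characters.
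\end{proof}

\subsection{The states}
Split the coboundary $C^2(X)\to C^3(X)$ as $\delta=D-D'$, where
\[
(Dc)_{0123}=c_{013}-c_{012},\qquad (D'c)_{0123}=c_{023}-c_{123}.
\]
\begin{lemma}\label{lem:states}
For all $\alpha\in Z^1(L_-)$, $b\in Z^2(X)$, $\beta\in Z^1(L_+)$, the cochain
\begin{equation}\label{eq:param}
x=D\alpha+Db+D'\beta
\end{equation}
is a state. Each state arises from exactly $|H^0(\Sigma)|$ triples in $R_-\times Z^2(X)\times R_+$.
\end{lemma}
\begin{proof}
For $x\in C^3(X)$, let $\hat x\in C^1(\Sigma)$ be equal to $x_{0123}$ on the edge $0\ul123$ and to $-x_{0123}$ on the edge $01\ul23$. Its coboundary on the three 2-cells of a pentachoron is
\[
x_{0134}-x_{0124}+x_{0123},\quad x_{1234}-x_{0234}+x_{0124}-x_{0123},\quad x_{0234}-x_{1234}-x_{0134}.
\]
These values add up to zero, so $x$ is a state if and only if $\hat x$ is a cocycle.

For $c\in C^0(\Sigma)=C^2(X)$, consider the equation
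\begin{equation}\label{eq:hat}
\hat x=\delta_\Sigma c+p_-^*\alpha-p_+^*\beta.
\end{equation}
On the two kinds of edges it reads
\[
x_{0123}=c_{013}-c_{012}-\beta_{123},\qquad x_{0123}=c_{023}-c_{123}-\alpha_{012}.
\]
Substitute $c=\alpha+b+\beta$ with $b\in C^2(X)$. By \eqref{eq:ab}, the two equations become
\[
x=D\alpha+Db+D'\beta,\qquad x=D\alpha+D'b+D'\beta.
\]
Hence \eqref{eq:hat} is equivalent to \eqref{eq:param} together with $\delta b=0$. The right side of \eqref{eq:hat} is a cocycle, which gives the first claim. Given a state $x$, Lemma~\ref{lem:surface} shows that \eqref{eq:hat} is solvable for exactly one pair $(\alpha,\beta)\in R_-\times R_+$, and the solutions $c$ then form a coset of $H^0(\Sigma)$.
\end{proof}

\subsection{The sum}
\begin{lemma}\label{lem:phase}
The state \eqref{eq:param} satisfies $\langle x,x\rangle=\int\alpha_{012}\beta_{234}-\int b\cup b$.
\end{lemma}
\begin{proof}
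For any state $y$, we expand two coboundaries and eliminate $y_{0234}$ and $y_{0124}$ by \eqref{eq:state}:
\begin{align*}
\delta(y_{0123}\,\alpha_{123})&=-y_{0134}(\alpha_{234}-\alpha_{134}+\alpha_{124})-y_{0123}(\alpha_{124}-\alpha_{123}),\\
\delta(\beta_{012}\,y_{0123})&=-(\beta_{023}-\beta_{013}+\beta_{012})y_{0134}-(\beta_{023}-\beta_{123})y_{1234}.
\end{align*}
The first term on the right of each line vanishes by \eqref{eq:ab}, so Stokes' formula gives $\langle y,D\alpha\rangle=\langle D'\beta,y\rangle=0$. Put $u=b+\alpha$ and $w=b+\beta$. Then $x=D\alpha+D'w=Du+D'\beta$, and both $x$ and $D'w$ are states by Lemma~\ref{lem:states}. Therefore
\[
\langle x,x\rangle=\langle x,D'w\rangle=\langle Du,D'w\rangle=\int(u_{013}-u_{012})(w_{134}-w_{234}).
\]
By \eqref{eq:ab} and $\delta b=0$ we have $u_{123}-u_{023}=b_{012}-u_{013}$ and $w_{123}-w_{124}=b_{234}-w_{134}$. Hence
\begin{align*}
\delta(u_{012}w_{123})&=(u_{123}-u_{023})w_{234}+u_{013}w_{134}+u_{012}(w_{123}-w_{124})\\
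&=(b_{012}-u_{013})w_{234}+u_{013}w_{134}+u_{012}(b_{234}-w_{134})\\
&=(u_{013}-u_{012})(w_{134}-w_{234})-\alpha_{012}\beta_{234}+b_{012}b_{234},
\end{align*}
and Stokes' formula gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Put $g=\chi(\Sigma)/2$. The three lemmas give
\[
\sum_{\text{states }x}\omega^{\langle x,x\rangle}
=\frac{|H^1(\Sigma)|^{1/2}}{|H^0(\Sigma)|}\sum_{b\in Z^2(X)}\omega^{-\int b\cup b}
=N^{-g}\sum_{b\in Z^2(X)}\omega^{-\int b\cup b}.
\]
Each class in $H^2(X)$ contains $|C^1(X)|/|Z^1(X)|=N^{f_1-f_0}|H^0(X)|/|H^1(X)|$ cocycles. In view of \eqref{eq:sum}, it remains to check that
\begin{equation}\label{eq:exp}
f_1-f_4/2-g-2f_0=-2\chi(X).
\end{equation}
Since $\Sigma=\partial W_-$, we have $g=\chi(W_-)=\chi(L_-)$. Counting the cells of $\Sigma$ and of $L_-$, we find
\[
2g=f_2-2f_3+3f_4,\qquad g=f_1-f_2+f_3-f_4=f_0-\chi(X).
\]
Adding these and using $2f_3=5f_4$ gives $3g=f_1-f_4/2$. So the left side of \eqref{eq:exp} is $2g-2f_0=-2\chi(X)$.
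\end{proof}

\section{Invariance for manifolds with boundary}\label{sec:boundary}
For a closed triangulated 3-manifold $Y$, let $v(Y)$ be its number of vertices. We give $M_\omega(Y)$ the Hermitian product $(\ ,\ )$ for which the standard basis is orthonormal.

\begin{proof}[Proof of Theorem~\ref{thm}]
Part (ii) is immediate from the definition.

(i) Let $Y$ be the common boundary. Reversing the orientation of a manifold conjugates the coordinates of its vector, so (ii) gives
\[
\bigl(M_\omega(X_1),M_\omega(X_2)\bigr)=N^{v(Y)}M_\omega(X_1\cup_Y-X_2),\qquad X_1,X_2\in\{X,X'\}.
\]
The four closed oriented manifolds on the right are homeomorphic. By Proposition~\ref{prop}, the four products have the same value $m$, and so
\[
\|M_\omega(X)-M_\omega(X')\|^2=m-m-m+m=0.
\]

(iii) A morphism $X\colon Y\to Y'$ is a triangulated 4-manifold with boundary $-Y\sqcup Y'$, up to orientation preserving homeomorphism fixing the boundary. By (i) and (ii), the maps
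\[
F(X)=N^{-v(Y)}M_\omega(X)\colon M_\omega(Y)\to M_\omega(Y')
\]
are well defined and respect composition and disjoint union.

If $Y$ and $Y'$ are two branchings, possibly equal, of one triangulation, let $C_{Y,Y'}$ be the cylinder with $Y$ at one end and $Y'$ at the other. To triangulate it, make each prism a cone over its boundary, in order of increasing dimension, with the apex ordered last. The cylinder $C_{Y,Y}$ is the identity morphism of $Y$. Hence $F(C_{Y,Y})$ is a projector, and composing $F(X)$ with such projectors does not change it. Restricted to their images $V(Y)$, the maps $F(X)$ form a symmetric monoidal functor.

(iv) The morphisms $C_{Y,Y'}$ and $C_{Y',Y}$ are mutually inverse, so $F(C_{Y,Y'})$ is an isomorphism $V(Y)\to V(Y')$. It extends to an isomorphism $M_\omega(Y)\to M_\omega(Y')$, because these spaces have equal dimension. Let $X$ and $X'$ differ only in their branchings, with $\partial X=Y$ and $\partial X'=Y'$. Attaching a collar does not change a manifold, so $X'=C_{Y,Y'}\circ X$ as morphisms $\emptyset\to Y'$. Thus the isomorphism takes $M_\omega(X)\in V(Y)$ to $M_\omega(X')$.
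\end{proof}

\begin{remark}
The two sides of a Pachner move are 4-balls with a common boundary. The Pachner relations of all types, for all orders of the six vertices, are therefore special cases of (i).
\end{remark}

\section{Examples of calculation}\label{sec:examples}
For closed $X$, Poincar\'e duality gives $N^{\chi(X)}=|H^0(X)|^2|H^2(X)|/|H^1(X)|^2$. Hence \eqref{eq:main} can be written as
\begin{equation}\label{eq:gauss}
N^{3\chi(X)/2}M_\omega(X)=|H^2(X)|^{-1/2}\sum_{b\in H^2(X)}\omega^{-\int b\cup b}.
\end{equation}
Table~\ref{tab} is read off from this formula. It agrees with the values announced in \cite{K1}, provided that the projective plane there is given the orientation with negative intersection form.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|}
\hline
X&H^2(X)&\int b\cup b&N^{3\chi(X)/2}M_\omega(X)\\
\hline\hline
S^4,\ S^3\times S^1&0&0&1\\
\hline
S^2\times S^2,\ S^2\times S^1\times S^1&(\Z/N\Z)^2&2kl&\gcd(2,N)\\
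\hline
\pm\C P^2&\Z/N\Z&\pm k^2&N^{-1/2}\sum_{k=1}^N\omega^{\mp k^2}\\
\hline
\end{array}
\]
\caption{}\label{tab}
\end{table}

\begin{corollary}[{Conjecture 1 of \cite{K1}}]
For a fixed closed oriented 4-manifold $X$, the numbers $N^{3\chi(X)/2}M_\omega(X)$ form a finite set as $\omega$ runs over all roots of unity.
\end{corollary}
\begin{proof}
We use a classical fact about Gauss sums; see \cite[Chapter~5]{Sc} or \cite{Ta}. Let $G$ be a finite abelian group, and let $\theta\colon G\to U(1)$ be an even function such that $\theta(a+b)\theta(a)^{-1}\theta(b)^{-1}$ is bimultiplicative, with radical $K$. Then $|G|^{-1/2}\sum_{b}\theta(b)$ is either zero or $|K|^{1/2}$ times an eighth root of unity.

In \eqref{eq:gauss} the bimultiplicative form is $\omega^{-2\int a\cup b}$, so $K=\{b:2b=0\}$ by Poincar\'e duality. Fix a triangulation of $X$. For every $N$, the group $H^2(X)$ is generated by at most $f_2$ elements, so $|K|\le2^{f_2}$.
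\end{proof}

\begin{remark}
Let $CY$ be the Crane--Yetter invariant of the pointed ribbon category with group $\Z/N\Z$ and twists $\omega^{-k^2}$. According to \cite[Theorem~D]{Br}, $CY(X)$ is the right side of \eqref{eq:main} without the factor $N^{-2\chi(X)}$. Combined with that result, Proposition~\ref{prop} gives $M_\omega(X)=N^{-2\chi(X)}CY(X)$, which is the relation conjectured in \cite{WW,CCC} in the case of closed manifolds.
\end{remark}

\end{document}
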